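\documentclass[a4paper,12pt]{amsart}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[First returns and non-recurrent periodic orbits]
{Density of first Poincar\'e returns, non-recurrent periodic orbits, and clusters of visits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinto, Baptista and Labouriau proposed that the probability of a first
Poincar\'e return to a small set at time $\tau$ is approximately the
weight of the unstable periodic orbits of period $\tau$ that enter the
set only once. We determine when this is true, for mixing hyperbolic
attractors in any dimension and for mixing Collet--Eckmann unimodal
maps. For every small set with a regular boundary we find the
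asymptotics of both quantities, uniformly from logarithmic times to
infinity. Their ratio is asymptotically $\kappa/\theta^2$, where
$\theta$ is the extremal index and $\kappa$ is the fraction of isolated
visits. For balls with typical centres the ratio tends to $1$ at a
power rate. For certain intervals of the logistic map it tends to $10/9$.
\end{abstract}

\section{Introduction}

The time that a chaotic trajectory needs to come back to a region $S$
is its {\bf first Poincar\'e return (FPR)}. The probability
$\rho(\tau,S)$ that this time equals $\tau$, the {\bf density of first
returns}, can be read from a time series. The {\bf unstable periodic
orbits (UPOs)}, on the other hand, can be computed from the equations
of motion. A formula connecting the two predicts an observed histogram
from the dynamics.

Pinto, Baptista and Labouriau \cite{PBL} proposed such a formula,
\begin{equation}\label{pbl}
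\rho(\tau,S)\approx\mu_{NR}(\tau,S),
\end{equation}
where the right hand side adds the inverse multipliers of the UPOs of
period $\tau$ that visit $S$ once per period. They gave a heuristic
argument for Markov cells of uniformly hyperbolic maps, and numerical
evidence for arbitrarily placed intervals of the logistic map. Both
sides of (\ref{pbl}) tend to zero as $\tau\to\infty$, so its content
is a statement about their ratio.

Much is known about the distribution function of the FPR. Exponential
and Poisson laws were proved for cylinders in
\cite{Hirata,GS,AV} and for balls in \cite{Collet,CC}, among many
other works. Spectral methods describe the tail of the hitting time
on longer scales and connect it with escape rates \cite{Keller,BDT}.
The result closest to ours is the local limit theorem of Auer and
Zweim\"uller \cite{AZ}. They prove
$\rho(\tau,S)\sim\theta^2\mu(S)e^{-\theta\mu(S)\tau}$ when
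$\tau\mu(S)$ stays in a compact subset of $(0,\infty)$, under
conditions that they verify for Gibbs--Markov maps. These results do
not estimate $\mu_{NR}$. The theorems on the distribution of UPOs
\cite{Bowen,GOY,KN} do not estimate it either, since $\mu_{NR}$ imposes
a condition at every point of the orbit.

We estimate both sides of (\ref{pbl}), with an explicit order of error,
for all $\tau$ larger than a multiple of $\log(1/\mu(S))$. The set $S$
need not be related to a Markov partition, and the map may be invertible
or have a critical point. This proves (\ref{pbl}) for typical balls,
gives a necessary and sufficient condition for it on all small regular
sets, and supplies the correcting factor when it fails. To our
knowledge these conclusions are new even for uniformly hyperbolic maps.

The proof uses several known ideas. We work on a Young tower
\cite{Young} and open gaps in time as in \cite{GS}.
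Lemma~\ref{slow} adapts the induction behind the Lov\'asz local lemma
\cite{EL} and Miller's argument on forbidden words \cite{Miller}.
The induced map for unimodal maps, and the counting of its bad
pull-backs, follow \cite{PRL,RLS}. Short returns are treated by the
method of \cite{Collet}.

The systems and sets are defined in Sec.~\ref{defs}, and the main
theorems are stated in Sec.~\ref{density}. Sec.~\ref{calc} proves the
general formula and Sec.~\ref{typical} specialises it to typical balls.
Sec.~\ref{examples} has two examples where (\ref{pbl}) fails. The towers
are constructed in the Appendix.

\section{Definitions and results}\label{defs}

We consider two classes of maps $F$ with an attractor $A$.

\medskip\noindent
{\bf (I)} $F$ is a $C^2$ diffeomorphism of a compact Riemannian
manifold of dimension $d$, and $A$ is a topologically mixing hyperbolic
attractor with more than one point.

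\medskip\noindent
{\bf (II)} $F:[0,1]\to[0,1]$ is $C^3$ with negative Schwarzian
derivative, $F(0)=0$, $F'(0)>1$ and $F(1-x)=F(x)$. Its only critical
point is $1/2$, and $F''(1/2)<0$. It is \emph{Collet--Eckmann}:
$|DF^n(F(1/2))|$ grows exponentially. The interval
$A=[F^2(1/2),F(1/2)]$ is invariant, and each of its non-trivial
subintervals is mapped onto $A$ by some iterate. Here $d=1$.

\medskip
Class (II) contains $4x(1-x)$. For Lebesgue almost every $c$ for which
$cx(1-x)$ has no attracting cycle, this map is Collet--Eckmann and
finitely renormalizable \cite{Lyubich,AM}. Its last renormalization,
which is the map itself if the attractor has one band, is then in class (II).

The {\bf natural measure} $\mu$ is the SRB measure in class (I) and the
absolutely continuous invariant probability in class (II). If
$F^\tau(x)=x$, let $L(x,\tau)$ be the product of the moduli of the
unstable eigenvalues of $DF^\tau(x)$, and put
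$$
\mu_\tau=\sum_{x\in A,\ F^\tau(x)=x}\frac{\delta_x}{L(x,\tau)} .
$$
The classical periodic orbit formula says that $\mu_\tau\to\mu$ weakly;
see \cite{Bowen,GOY}, and \cite{KN} for unimodal maps.

\begin{definition}
A Borel set $S\subset A$ is {\bf $(b,\beta)$-regular} if, for every $\delta>0$,
$$
\mu\{x\in A:\ {\rm dist}(x,S)\le\delta,\ {\rm dist}(x,A\setminus S)\le\delta\}\le b\,\delta^\beta .
$$
\end{definition}

We write $B(x,r)$ for the intersection of a ball with $A$. The next
lemma is proved in the Appendix.

\begin{lemma}\label{balls}
In both classes there are $b,\beta,r_1>0$ such that every $B(x,r)$ with
$r\le r_1$ is $(b,\beta)$-regular and has measure at most $br^\beta$.
\end{lemma}

\section{Density of first returns and UPOs}\label{density}

\subsection{First Poincar\'e returns}
Let $p=\mu(S)>0$, and let $S'(\tau)$ be the set of $x\in S$ with
$F^\tau(x)\in S$ and $F^j(x)\notin S$ for $0<j<\tau$.

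\begin{definition}
The {\bf density function} and the {\bf measure of the non-recurrent
UPOs} are
$$
\rho(\tau,S)=\frac{\mu(S'(\tau))}{p},\qquad
\mu_{NR}(\tau,S)=\mu_\tau(S'(\tau)).
$$
\end{definition}

\begin{example}\rm
Let $f(y)=1-|1-2y|$ be the tent map with Lebesgue measure, and let $S$
be a maximal open interval of monotonicity of $f^n$ not adjacent to $0$.
Each component of $S'(\tau)$ is mapped affinely onto $S$ by $f^\tau$.
It has relative length $2^{-\tau}$ and contains one fixed point of
$f^\tau$, so (\ref{pbl}) is an identity. This argument is lost when $S$
is not a Markov cell, because the components need no longer cover $S$.
\end{example}

\subsection{Clusters of visits}
Fix a window $\ell\ge1$. Call a visit to $S$ \emph{last} if there is no
visit in the next $\ell$ steps, and \emph{isolated} if there is also
none in the previous $\ell$ steps.

\begin{definition}
The {\bf extremal index} and the {\bf fraction of isolated visits} are
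\begin{align*}
\theta&=p^{-1}\mu\{x\in S:\ F^j(x)\notin S\text{ for }1\le j\le\ell\},\\
\kappa&=p^{-1}\mu\{x:\ F^\ell(x)\in S,\ F^j(x)\notin S\text{ for }0\le j\le2\ell,\ j\ne\ell\}.
\end{align*}
\end{definition}

Visits with no predecessor within $\ell$ steps also have frequency
$\theta p$. Indeed, both frequencies equal
$\mu(\bigcup_{j=0}^{\ell}F^{-j}S)-\mu(\bigcup_{j=0}^{\ell-1}F^{-j}S)$. Hence
\begin{equation}\label{kt}
2\theta-1\le\kappa\le\theta .
\end{equation}

\subsection{Density function in terms of non-recurrent UPOs}

\begin{theorem}\label{main}
Let $F$ be in class {\rm(I)} or {\rm(II)}, and let $b,\beta>0$. There
are $K,p_0>0$ with the following property. Let $S$ be $(b,\beta)$-regular
with $0<p=\mu(S)\le p_0$, and take $\ell=2\lceil K\log(1/p)\rceil$. Then
$\theta\ge1/(4\ell)$, and there is a number
$\gamma=\theta p\,(1+O(\ell^3p))$ such that, for every $\tau\ge12\ell$,
\begin{align}
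\rho(\tau,S)&=p\,e^{-\gamma\tau}\,\big(\theta^2+O(\ell p)\big),\label{A}\\
\mu_{NR}(\tau,S)&=p\,e^{-\gamma\tau}\,\big(\kappa+O(\ell p)\big).\label{B}
\end{align}
In particular,
\begin{equation}\label{ratio}
\sup_{\tau\ge12\ell}\left|\frac{\mu_{NR}(\tau,S)}{\rho(\tau,S)}-\frac{\kappa}{\theta^2}\right|=O(\ell^4p).
\end{equation}
The implied constants depend only on $F$, $b$ and $\beta$.
\end{theorem}

Thus, along $(b,\beta)$-regular sets with $p\to0$, the two sides of
(\ref{pbl}) are asymptotic for $\tau\ge12\ell$ if and only if
$\kappa/\theta^2\to1$. The reason is the following. A long return
starts at the end of one cluster of visits and stops at the beginning
of another, and each of these events contributes a factor $\theta$. On
a periodic orbit the two events are the same visit, which must be isolated.

\begin{theorem}\label{typ}
Let $F$ be in class {\rm(I)} or {\rm(II)}. There are $\alpha,K'>0$ such
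that, for $\mu$-almost every $x$ and all sufficiently small $r$, the
ball $S=B(x,r)$ satisfies
$$
\sup_{\tau\ge K'\log(1/r)}\left|\frac{\mu_{NR}(\tau,S)}{\rho(\tau,S)}-1\right|\le r^\alpha,
\qquad
\sum_{\tau\ge1}\big|\rho(\tau,S)-\mu_{NR}(\tau,S)\big|\le r^\alpha .
$$
\end{theorem}

\section{How to calculate the density on a tower}\label{calc}

In this section intervals are intervals of integers, and $|I|$ is the
number of elements of $I$. The letter $C$ denotes constants depending
only on $F,b,\beta$.

\subsection{Towers}
Take a countable alphabet $\mathcal A$ in which each letter $a$ has a
length $R(a)\ge1$. The length $|w|$ of a word is the sum of the lengths
of its letters. For $y,y'\in Y=\mathcal A^{\mathbb N}$, let $s(y,y')$ be
the length of their longest common initial word. Let $\nu$ be a
shift-invariant probability on $Y$ with full support, and let $h_w>0$
be functions with
$$
\int_{[w]}g\,d\nu=\int g(wy)\,h_w(y)\,d\nu(y),\qquad h_{vw}(y)=h_v(wy)\,h_w(y).
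$$
Put $\bar R=\sum_aR(a)\nu[a]$.

A \emph{tiling} is a partition of $\mathbb Z$ into intervals, each
labelled by a letter of that length. The shift $\sigma$ moves a tiling
one step to the left. The \emph{cylinder} $Z=[w]_t$ consists of the
tilings in which the word $w$ occupies $[t,t+|w|)$. This interval is the
\emph{support} of $Z$, and $|Z|=|w|$. We write $Z_k(\omega)$ for the
cylinder formed by the tiles of $\omega$ that meet $[-k,k]$.

Let $m$ be the $\sigma$-invariant probability with
$m([w]_t)=\nu[w]/\bar R$. A tiling fixed by $\sigma^\tau$ is a
translate of $\cdots www\cdots$ with $|w|=\tau$. Give it the weight
$h_w(www\cdots)$, which is unchanged by cyclic permutations of $w$.
These weights define a $\sigma$-invariant measure $m_\tau$.

\begin{proposition}\label{tower}
In both classes these data, a map $\pi$ from tilings to $A$, and
$\xi\in(0,1)$ can be chosen so that:
\begin{itemize}
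\item[(T1)] the lengths $R(a)$ have greatest common divisor $1$, and
$\sum_{R(a)>n}\nu[a]\le C\xi^n$;
\item[(T2)] $h_w(y)\le\exp(C\xi^{s(y,y')})\,h_w(y')$ for all $w,y,y'$;
\item[(T3)] $\pi\circ\sigma=F\circ\pi$, $\pi_*m=\mu$, and
${\rm diam}\,\pi(Z_k(\omega))\le C\xi^k$;
\item[(T4)] $|m_\tau(\pi^{-1}E)-\mu_\tau(E)|\le C\xi^\tau$ for every Borel $E\subset A$.
\end{itemize}
\end{proposition}

The proof is in the Appendix. Theorem~\ref{main} uses nothing else about
$F$. In the next two lemmas $\xi$ may be increased, and after them it is fixed.

\begin{lemma}\label{mix}
{\rm(a)} If the supports of two cylinders $Z,Z'$ are disjoint and have
$n\ge0$ integers between them, then $m(Z\cap Z')=(1+O(\xi^n))\,m(Z)m(Z')$.

{\rm(b)} If $|Z|\le\tau$, then $m_\tau(Z)=(1+O(\xi^{|Z|}+\xi^{\tau-|Z|}))\,m(Z)$.
\end{lemma}

\begin{proof}
Put $T_ng(y)=\sum_{|v|=n}h_v(y)g(vy)$, with $T_0$ the identity. This is
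the $n$th power of the transfer operator of the tower, compressed to
its base. Under (T1) and (T2) that operator has a spectral gap
\cite{Young}. Thus, for some $\xi_1<1$,
$$
\sup_Y\Big|T_ng-\bar R^{-1}\!\int g\,d\nu\Big|\le C\xi_1^n\|g\|,
$$
where $\|g\|$ is the supremum norm plus the Lipschitz constant for the
metric $\xi^{s(y,y')}$. We have $\int h_w\,d\nu=\nu[w]$, and (T2) gives
$\|h_w\|\le C\nu[w]$. After increasing $\xi$, it follows that
$T_nh_w=(1+O(\xi^n))\nu[w]/\bar R$ uniformly on $Y$. Part (a) follows from
$$
m([v]_0\cap[w]_{|v|+n})=\bar R^{-1}\sum_{|u|=n}\nu[vuw]=\bar R^{-1}\int_{[w]}T_nh_v\,d\nu .
$$
For (b), let $n=\tau-|w|$ and fix $y\in[w]$. By (T2),
$$
m_\tau([w]_0)=\sum_{|v|=n}h_{wv}(wvwv\cdots)
=(1+O(\xi^{|w|}))\sum_{|v|=n}h_{wv}(y),
$$
and the last sum is $T_nh_w(y)$.
\end{proof}

\subsection{How can we recognise a visit?}
Let $H=\pi^{-1}S$. A tiling $\omega$ has a \emph{visit} at time $j$ if
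$\sigma^j\omega\in H$. For $\omega\in H$, its \emph{witness} is
$Z_k(\omega)$ for the least $k$ with $Z_k(\omega)\subset H$, if there is
such a $k$. The partitions into the sets $Z_k(\omega)$ are nested, so
different witnesses are disjoint. Let $\mathcal W$ be the family of all
witnesses. Then $\sum_{Z\in\mathcal W}m(Z)\le p$.

\begin{lemma}\label{tail}
Each of the following events has $m$-measure at most $C\xi^n$, and also
$m_\tau$-measure at most $C\xi^n$ if $n\le\tau$:
\begin{itemize}
\item the tile containing $0$ is longer than $n$;
\item $\omega\in H$ and $\omega$ has no witness of length at most $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By (T1) and Lemma~\ref{mix}(b), the first event has measure at most
$C\sum_{R(a)>n}R(a)\nu[a]$, which decays exponentially. For the second,
we may assume $k=\lfloor n/4\rfloor\ge1$ and discard the tilings in which
the tile containing $k$ or $-k$ is longer than $k$. Now
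$|Z_k(\omega)|\le n$, so $Z_k(\omega)$ meets both $H$ and its
complement. By (T3) and regularity, all such cylinders have total
$m$-measure at most $b(C\xi^k)^\beta$. Lemma~\ref{mix}(b) transfers this
bound to $m_\tau$.
\end{proof}

A witness $Z$ \emph{occurs} at time $j$ if $\sigma^j\omega\in Z$. The
support of the occurrence is the support of $Z$ translated by $j$, and
it contains $j$. For an interval $I$, let $G_I$ be the set of tilings in
which no occurrence of a witness has its support inside $I$. Put
$$
u_n=m(G_{[0,n)})\quad(n\ge1),\qquad u_n=1\quad(n\le0).
$$

\begin{lemma}\label{prod}
There is $C_0$, independent of $S$, with the following properties.

{\rm(a)} Let $M$ be $m$ or $m_\tau$. Suppose that an interval $I$ and the
supports of cylinders $Z^1,\dots,Z^k$, with $1\le k\le3$, are pairwise
disjoint. If $M=m_\tau$, suppose that they have at most $\tau$ elements
and are disjoint modulo $\tau$. Then
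$$
M(G_I\cap Z^1\cap\dots\cap Z^k)\le C_0\,u_{|I|}\prod_i m(Z^i).
$$

{\rm(b)} If $I$ and $I'$ lie on opposite sides of the support of $Z$, then
$m(G_I\cap Z\cap G_{I'})\le C_0\,u_{|I|}u_{|I'|}\,m(Z)$.
\end{lemma}

\begin{proof}
The intersection of cylinders with disjoint supports is a disjoint union
of cylinders, obtained by filling the gaps in all possible ways. So
Lemma~\ref{mix}(a) can be iterated. For at most four such cylinders, the
$m$-measure of the intersection is at most $C$ times the product of
their measures. The same bound holds for $m_\tau$ when the supports are
disjoint modulo $\tau$. To see this, translate them by multiples of
$\tau$ into one period, fill the gaps, and use Lemma~\ref{mix}(b).

Now split $G_I$ into the disjoint cylinders formed by the tiles that
meet $I$. The tiles of $Z^i$ do not meet $I$, and in the periodic case
neither do their translates by multiples of $\tau$. Hence a cylinder of
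this splitting either contributes nothing, or has support disjoint from
those of the $Z^i$, modulo $\tau$ in the periodic case. Summation gives
(a). For (b), split both $G_I$ and $G_{I'}$.
\end{proof}

Set
$$
K=\frac{14}{\log(1/\xi)},\qquad q=\lceil K\log(1/p)\rceil,\qquad \ell=2q,\qquad \eta=4C_0p .
$$
If $p$ is small enough, then $\eta q\le1/2$ and
\begin{equation}\label{star}
\sum_{n\ge q}n\,\xi^ne^{20\eta n}\le p^6 .
\end{equation}
A tile or witness is \emph{short} if its length is at most $q$, and
\emph{long} otherwise. A visit is short if its witness is short.

The next lemma says that removing $k$ sites from an interval of any
length increases $m(G_I)$ by a factor of at most $e^{\eta k}$. This is
what makes our errors uniform in $\tau$.

\begin{lemma}\label{slow}
For all $n$ we have $e^{-\eta}u_n\le u_{n+1}\le u_n$.
\end{lemma}

\begin{proof}
The upper bound is clear, and so is the lower bound for $n<0$. Assume
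the lower bound for indices smaller than $n$. A tiling in
$G_{[0,n)}\setminus G_{[0,n]}$ has an occurrence of some
$Z\in\mathcal W$ whose support ends at $n$. By Lemma~\ref{prod}(a) and
the induction hypothesis,
$$
u_n-u_{n+1}\le C_0\sum_{Z\in\mathcal W}m(Z)\,u_{n+1-|Z|}
\le C_0u_n\sum_{Z\in\mathcal W}m(Z)\,e^{\eta|Z|}.
$$
In the last sum, short witnesses contribute at most $e^{1/2}p$. Long ones
contribute $O(p^6)$, by Lemma~\ref{tail} and (\ref{star}). Thus
$u_{n+1}\ge(1-3C_0p)u_n\ge e^{-\eta}u_n$ for small $p$.
\end{proof}

\subsection{Error in the estimation}

\begin{proposition}\label{core}
For $\tau\ge24q$,
$$
\rho(\tau,S)=p\,u_\tau(\theta^2+O(qp)),\qquad
\mu_{NR}(\tau,S)=p\,u_\tau(\kappa+O(qp)).
$$
\end{proposition}

\begin{proof}
Let $X=\pi^{-1}S'(\tau)$, so that $m(X)=p\rho(\tau,S)$. Lemma~\ref{slow}
gives $u_\tau\ge e^{-\eta\tau}$. Therefore (T4) and (\ref{star}) give
$m_\tau(X)=\mu_{NR}(\tau,S)+O(p^6u_\tau)$. Let $M$ be $m$ or $m_\tau$, and put
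$$
I=[6q,\tau-6q],\qquad J=[-6q,6q]\cup[\tau-6q,\tau+6q].
$$
Note that $X\subset G_I$.

\smallskip\noindent
{\bf Step 1: long tiles and witnesses.} Let $D$ be the event that $J$ is
met by a long tile or by an occurrence of a long witness, or that some
visit in $[-6q,\tau+6q]$ has no witness. We claim that
\begin{equation}\label{defect}
M(D\cap G_I)\le Cp^6u_\tau .
\end{equation}

Consider first tiles and witnesses of length $n$, where $q<n\le\tau/4$.
Their cylinders have total $m$-measure at most $C\xi^n$, and each can
meet $J$ in at most $26n$ positions. In each position the support is
disjoint, also modulo $\tau$, from $I_n=[6q+n,\tau-6q-n]$. We have
$G_I\subset G_{I_n}$, and $u_{|I_n|}\le e^{14\eta n}u_\tau$ by
Lemma~\ref{slow}. By Lemma~\ref{prod}(a) the contribution is at most
$Cn\xi^ne^{14\eta n}u_\tau$, and (\ref{star}) bounds the sum over $n$.

It remains to treat lengths greater than $\tau/4$ and visits with no
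witness. For these we ignore $G_I$. Under $m$ they contribute at most
$C\sum_{n>\tau/4}n\xi^n$. Under $m_\tau$ there are only $\tau$ different
times, so Lemma~\ref{tail} gives the bound $C\tau\xi^{\tau/4}$. By
(\ref{star}), both bounds are at most $Cp^6e^{-\eta\tau}\le Cp^6u_\tau$.
This proves (\ref{defect}).

\smallskip\noindent
{\bf Step 2: three separated events.} Let $E^+$ be the event that there
is a short visit at $0$, there is no short visit in $[1,2q]$, and the
tiles containing $\pm3q$ are short. Define $E^-$ in the same way with
$[-2q,-1]$, and put $E^0=E^+\cap E^-$. These events are determined by
the tiles meeting $[-3q,3q]$. They are therefore disjoint unions of
cylinders supported in $(-4q,4q)$. By Lemma~\ref{tail} and (\ref{star}),
$$
m(E^\pm)=\theta p+O(p^5),\qquad m(E^0)=\kappa p+O(p^5).
$$

Let $\tilde G$ be the part of $G_I$ on which the tiles containing the two
ends of $I$ are short. It is a disjoint union of cylinders whose supports
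contain $I$ and lie in $(5q,\tau-5q)$. By (\ref{defect}) and
Lemma~\ref{slow}, $m(\tilde G)=u_\tau(1+O(qp))$.

Put $\tilde X=E^+\cap\tilde G\cap\sigma^{-\tau}E^-$. The gaps between the
three supports have length at least $q$. Applying Lemma~\ref{mix}(a)
twice, cylinder by cylinder, we get
\begin{equation}\label{line}
m(\tilde X)=u_\tau\big(\theta^2p^2+O(qp^3)\big).
\end{equation}
On tilings of period $\tau$, the event $\tilde X$ coincides with
$E^0\cap\tilde G$. This is a disjoint union of cylinders with lengths
between $q$ and $\tau-q$. Parts (b) and (a) of Lemma~\ref{mix} give
\begin{equation}\label{circle}
m_\tau(\tilde X)=(1+O(\xi^q))\,m(E^0)\,m(\tilde G)=u_\tau\big(\kappa p+O(qp^2)\big).
\end{equation}

\smallskip\noindent
{\bf Step 3: comparison of $X$ and $\tilde X$.} Both lie in $G_I$, so
(\ref{defect}) allows us to ignore $D$. Outside $D$ all visits in $J$
and all tiles meeting $J$ are short. Hence $X\setminus D\subset\tilde X$.

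A tiling in $\tilde X\setminus(X\cup D)$ has a visit at some
$j\in(0,\tau)$, and this visit has a witness. The support of its
occurrence is not inside $I$, so it meets $J$, and the witness is short.
It follows that
$$
2q<j<7q\qquad\text{or}\qquad\tau-7q<j<\tau-2q .
$$
The short witnesses at $0$, $j$ and $\tau$ have supports disjoint from
one another and from $[8q,\tau-8q]$. Those at $0$ and $j$ have this
property modulo $\tau$ as well. Apply Lemma~\ref{prod}(a), with three
witnesses for $m$ and two for $m_\tau$, and sum over $j$ and the
witnesses. Using Lemma~\ref{slow}, we obtain
$$
m(\tilde X\setminus(X\cup D))\le Cqp^3u_\tau,\qquad
m_\tau(\tilde X\setminus(X\cup D))\le Cqp^2u_\tau .
$$
Together with (\ref{line}) and (\ref{circle}), this proves the proposition.
\end{proof}

\subsection{The rate of decay}

\begin{lemma}\label{glue}
There is $\gamma\in[0,\eta]$ such that $u_n=e^{-\gamma n}(1+O(qp))$ for all $n\ge1$.
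\end{lemma}

\begin{proof}
We first show that, for $n,n'\ge1$,
\begin{equation}\label{mult}
u_{n+n'}=u_nu_{n'}(1+O(qp)).
\end{equation}
Let $I=[-n,-2q)$ and $I'=[2q,n')$, which may be empty. Then
$G_{[-n,n')}\subset G_I\cap G_{I'}$. On the difference of these sets,
an occurrence of some witness $Z$ meets $[-2q,2q)$. Shorten $I$ and $I'$
by $|Z|$ sites at their inner ends. Lemmas~\ref{prod}(b), \ref{slow} and
\ref{tail} then bound the measure of the difference by
$$
Cu_nu_{n'}\sum_{Z\in\mathcal W}(4q+|Z|)\,e^{\eta(4q+2|Z|)}\,m(Z)\le Cqp\,u_nu_{n'} .
$$

If $I$ or $I'$ is empty, then $m(G_I\cap G_{I'})=u_{|I|}u_{|I'|}$.
Otherwise, remove from $G_I$ the tilings with a long tile at the right
end of $I$, and from $G_{I'}$ those with a long tile at the left end of
$I'$. By the same shortening argument and (\ref{star}), this changes
$m(G_I)$, $m(G_{I'})$ and $m(G_I\cap G_{I'})$ by $O(p^6u_n)$,
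$O(p^6u_{n'})$ and $O(p^6u_nu_{n'})$, respectively. The remaining events
are disjoint unions of cylinders separated by a gap of at least $q$.
Lemmas~\ref{mix}(a) and \ref{slow} now give (\ref{mult}).

By (\ref{mult}) and Fekete's lemma, $\gamma=-\lim n^{-1}\log u_n$ exists,
and Lemma~\ref{slow} gives $0\le\gamma\le\eta$. Also
$|\log u_{kn}-k\log u_n|\le Ckqp$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{core} and Lemma~\ref{glue} give (\ref{A}) and (\ref{B}).

Two short visits at distance at least $\ell$ have witnesses with
disjoint supports, so their joint probability is at most $Cp^2$. Let $U$
be the event of a visit in $[0,4\ell^2)$. Bonferroni's inequality for
short visits at the times $0,\ell,\dots,(4\ell-1)\ell$ gives
$$
m(U)\ge4\ell(p-Cp^6)-C\ell^2p^2\ge2\ell p .
$$
The final visit in $[0,4\ell^2)$ is either a last visit or lies among the
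final $\ell$ times. So $m(U)\le4\ell^2\theta p+\ell p$, and
$\theta\ge1/(4\ell)$. Dividing (\ref{B}) by (\ref{A}) and using
$\kappa\le\theta$, we obtain (\ref{ratio}) with error
$O(\ell p/\theta^3)=O(\ell^4p)$.

The bound on pairs of short visits also gives
$\sum_{\ell<\tau<12\ell}\rho(\tau,S)=O(\ell p)$. By Poincar\'e recurrence,
$\sum_{\tau>\ell}\rho(\tau,S)=\theta$. Summing (\ref{A}), we find that
$\gamma>0$ and
$$
\theta+O(\ell p)=p\,(\theta^2+O(\ell p))\,\frac{e^{-12\ell\gamma}}{1-e^{-\gamma}} .
$$
Since $\gamma\le\eta$, this gives
$\gamma=\theta p(1+O(\ell p/\theta^2))=\theta p(1+O(\ell^3p))$.
\end{proof}

\section{Typical balls}\label{typical}

Let $N(j,\delta)=\{y\in A:{\rm dist}(F^j(y),y)\le\delta\}$.

\begin{lemma}\label{near}
There is $\alpha_1>0$ such that $\mu(N(j,\delta))\le C\delta^{\alpha_1}$
for all $j\ge1$ and $\delta>0$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Let $k=\lfloor j/4\rfloor$. Outside
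a set of measure $C\xi^k$, the tiles meeting $[-k,k]$ and those meeting
$[j-k,j+k]$ form two cylinders with disjoint supports. Fix the first
cylinder. If $\pi(\omega)\in N(j,\delta)$, the second one projects at
time $j$ into a fixed ball of radius $\delta+C\xi^k$.
Lemmas~\ref{mix}(a) and \ref{balls} give
\begin{equation}\label{nj}
\mu(N(j,\delta))\le C(\delta^\beta+e^{-cj})
\end{equation}
for some $c>0$.

Let $\Lambda\ge2$ be a Lipschitz constant for $F$, and put
$j_0=\log(1/\delta)/(4\log\Lambda)$. For $j\ge j_0$ the claim follows from
(\ref{nj}). For $j<j_0$, choose a multiple $j'\in[j_0,2j_0]$ of $j$. The
triangle inequality gives
$N(j,\delta)\subset N(j',\Lambda^{j'}\delta)\subset N(j',\sqrt\delta)$,
and we apply (\ref{nj}) to the last set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typ}]
Let $2^{-n-1}<r\le2^{-n}$ and $S=B(x,r)$. For any Borel probability on a
$d$-dimensional manifold, almost every $x$ satisfies
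$\mu(B(x,r))\ge r^{d+1}$ for small $r$. Also $p\le br^\beta$. So
Theorem~\ref{main} applies for small $r$, and
$12\ell\le K'\log(1/r)\le n^2$ for a constant $K'$.

Put $N_n=\bigcup_{j\le n^2}N(j,2^{1-n})$. By Lemma~\ref{near},
$\mu(N_n)\le Cn^22^{-\alpha_1n}$. By the Besicovitch covering theorem,
the points $x$ for which
$$
\mu(N_n\cap B(x,r))>2^{-\alpha_1n/2}\mu(B(x,r))\quad\text{for some }r\le2^{-n}
$$
form a set of measure at most $Cn^22^{-\alpha_1n/2}$. A point of $S$
that returns within $n^2$ steps belongs to $N_n$. The Borel--Cantelli
lemma therefore gives, for almost every $x$ and large $n$,
\begin{equation}\label{s1}
\sum_{\tau\le n^2}\rho(\tau,S)\le2^{-\alpha_1n/2}.
\end{equation}
By (\ref{kt}), both $\theta$ and $\kappa$ are $1+O(r^{\alpha_1/2})$.
The first assertion now follows from (\ref{ratio}).

Lemma~\ref{tail} with $n=0$, together with (T4), shows that
$\mu_\tau(A)\le C$. By Fubini's theorem,
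$$
\int\mu_\tau(B(x,2^{-n}))\,d\mu(x)=\int\mu(B(y,2^{-n}))\,d\mu_\tau(y)\le C2^{-\beta n}.
$$
Markov's inequality and the Borel--Cantelli lemma give, for almost
every $x$ and large $n$,
\begin{equation}\label{s2}
\sum_{\tau\le n^2}\mu_{NR}(\tau,S)\le\sum_{\tau\le n^2}\mu_\tau(B(x,2^{-n}))\le2^{-\beta n/2}.
\end{equation}
For the second assertion, use (\ref{s1}) and (\ref{s2}) when $\tau\le n^2$.
For larger $\tau$, use the first assertion and $\sum_\tau\rho(\tau,S)=1$.
Decreasing $\alpha$ absorbs the constants.
\end{proof}

\section{Sets for which the approximation fails}\label{examples}

\begin{example}\rm
Let $F(x)=4x(1-x)$ and $\phi(y)=\sin^2(\pi y/2)$, where $\pi$ has its
usual meaning in this section. Take the interval
$$
S=\phi\big((\tfrac23-\epsilon,\tfrac23+4\epsilon)\big),
$$
which contains the fixed point $3/4$. We show that
$$
\frac{\mu_{NR}(\tau,S)}{\rho(\tau,S)}\longrightarrow\frac{10}{9}
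\quad\text{as }\epsilon\to0,\text{ uniformly in }\tau\ge12\ell .
$$

The map $\phi$ conjugates the tent map $f$ to $F$ and carries Lebesgue
measure to $\mu$, so we compute $\theta$ and $\kappa$ for $f$. In the
coordinate $z=(y-\frac23)/\epsilon$, the interval is $(-1,4)$ and $f$ is
$z\mapsto-2z$. This formula can be iterated $j$ times on the whole
interval if $2^j\epsilon<1/24$. For any other $j$, the interval meets at
most $2^jp+2$ branches of $f^j$, where $p=5\epsilon$. The points
returning at time $j$ then have measure at most
$(2^jp+2)2^{-j}p=O(\epsilon^2)$. Thus the linear map determines $\theta$
and $\kappa$ up to $O(\ell\epsilon)$.

Under the linear map, points of $(-1,\frac12)$ return in one step,
points of $(\frac12,1)$ return in two steps, and points of $(1,4)$ never
return. So $\theta\to3/5$.

By invariance, the last visits that are not isolated have the same
frequency as the visits whose next visit comes within $\ell$ steps and
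is last. The latter are the points of $(-1,-\frac12)\cup(\frac12,1)$,
a set of length $1$. Hence $\kappa\to(3-1)/5$, and
$\kappa/\theta^2\to10/9$. The claim follows from (\ref{ratio}).
\end{example}

\begin{example}\rm
Let $F$ be the automorphism
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the torus,
let $\Lambda=(3+\sqrt5)/2$, and let $S$ be the Euclidean disc of radius $r$
centred at $0$. The clusters of visits to such discs were studied in
\cite{CFFHN}. We compute the two numbers that we need.

If $\Lambda^jr<1/4$, then $S\cap F^{-j}S$ is the intersection of the disc
with a concentric ellipse of semi-axes $\Lambda^{\pm j}r$. Its area is $c_jp$,
where
$$
c_j=\frac4\pi\arctan\Lambda^{-j}.
$$
For larger $j$, cut the image of each unstable chord of $S$ into
$O(r\Lambda^j)$ segments of length at most $1/4$. Each segment meets $S$
in length at most $2r$. Hence $\mu(S\cap F^{-j}S)=O(r^3)$, and these
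returns are negligible as before.

For the linear map, $j\mapsto|F^jz|^2$ is convex, so visits occur at
consecutive times. Therefore $\theta\to1-c_1$ and $\kappa\to1-2c_1+c_2$.
As $r\to0$, uniformly in $\tau\ge12\ell$,
$$
\frac{\mu_{NR}(\tau,S)}{\rho(\tau,S)}\longrightarrow\frac{1-2c_1+c_2}{(1-c_1)^2}=0.89\ldots
$$
\end{example}

\section{Conclusions}

For long returns to a small regular set, the density of first returns
and the measure of the non-recurrent UPOs are governed by the same
exponential, with prefactors $\theta^2$ and $\kappa$. The formula of
\cite{PBL} is therefore correct for typical balls. Near periodic points
it can be wrong by a constant factor in either direction, however small
the set and however long the time.

The proof applies to any map satisfying (T1)--(T4). We have not
verified (T4) for H\'enon attractors. For times shorter than $12\ell$ we
only control the total error, and only for typical balls. We make no
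claim about the entropy estimators of \cite{PBL}.

\section{Appendix}

\subsection{Hyperbolic attractors}
We prove Proposition~\ref{tower} and Lemma~\ref{balls} in class (I),
using the standard theory in \cite{Bowen}. A Markov partition of small
diameter codes $A$ by a mixing subshift of finite type. The measure
$\mu$ is the projection of the Gibbs measure of $-\log J^u$, where $J^u$
is the unstable Jacobian. This potential has pressure zero. It is
cohomologous to a H\"older function $\varphi$ that depends only on the
future and whose transfer operator fixes the constants. For any
admissible word, the sequences that avoid it for $n$ steps have
exponentially small Gibbs measure.

Fix a symbol $e$. The letters of $\mathcal A$ are the admissible paths
from one occurrence of $e$ up to the next, and $R$ is their length. Let
$\nu$ be the Gibbs measure conditioned on $e$. Let $h_w(y)$ be the
exponential of the sum of $\varphi$ over the first $|w|$ shifts of $wy$.
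Tilings are then the sequences with infinitely many $e$ in both
directions, and $\pi$ is the coding map. Mixing and the bound on avoiding
$e$ give (T1). H\"older continuity gives (T2), and hyperbolicity gives
(T3). The weight of a periodic tiling is $1/L$.

For (T4), a periodic orbit that misses the boundary of the partition has
exactly one code, of the same period. By the Gibbs property, the
periodic codes avoiding $e$ have exponentially small total weight.

A periodic orbit that meets the boundary stays in it, because the stable
boundary is forward invariant and the unstable boundary is backward
invariant. The boundary is closed and nowhere dense in $A$, so all codes
of such orbits avoid one fixed word. If $x$ is such a point and
$F^\tau(x)=x$, then $1/L(x,\tau)$ is at most $C$ times the Gibbs measure
of the first $\tau$ symbols of any of its codes. By expansiveness,
different points give different strings. Hence these points, and
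likewise their codes of period $\tau$, have exponentially small total
weight. This proves (T4).

For Lemma~\ref{balls}, recall that $\mu$ is an average of measures with
uniformly bounded densities on local unstable manifolds, and that these
manifolds are uniformly $C^2$. In normal coordinates at $x$, such a
manifold passing near $x$ is a graph $t\mapsto(t_0+t,\,z_0+g(t))$ over a
tangent plane. Here $g(0)=0$, $Dg(0)=0$ and $D^2g$ is bounded. The
squared distance to $x$ is $|t_0+t|^2+|z_0+g(t)|^2$. Its Hessian is at
least the identity when $t,t_0,z_0$ are small. On each line in the
variable $t$, this function is therefore within $\delta$ of a given
value on a set of length $O(\sqrt\delta)$. Integration gives
$\mu\{y:|{\rm dist}(x,y)-r|\le\delta\}\le C\sqrt\delta$ for all small $r$.
This proves regularity, and the choice $\delta=r$ bounds the measure of the ball.

\subsection{Unimodal maps}
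In class (II) we use the following published facts. Here $|E|$ denotes
Lebesgue measure.
\begin{itemize}
\item[(U1)] There is $\xi_0<1$ such that intervals on which $F^n$ is
monotone have length at most $C\xi_0^n$, and $1/L(x,n)\le C\xi_0^n$
whenever $F^n(x)=x$ \cite{NvS1,NS}.
\item[(U2)] Along orbit segments that avoid a given neighbourhood of
$1/2$, the derivative grows exponentially and distortion is bounded.
The points that avoid it for $n$ steps have exponentially small Lebesgue
measure (Ma\~n\'e's theorem and its consequences, \cite[Chapter III]{dMvS}).
\item[(U3)] The absolutely continuous invariant probability is unique.
For some $\beta>0$, all Borel $E$ and all $k\ge0$, we have
$|F^{-k}E|\le C|E|^\beta$ and $\mu(E)\le C|E|^\beta$ \cite{NvS2,BRSS}.
\end{itemize}
Lemma~\ref{balls} follows from (U3). By (U1) all periodic points are
repelling, so an interval on which $F^n$ is monotone contains at most one
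fixed point of $F^n$.

\medskip\noindent
{\bf Choice of two intervals.} Fix a large integer $n_0$. There are
infinitely many periodic orbits in $A$, so we can choose one, $O$, that
the critical orbit does not meet. Take an open interval $V'\subset A$,
symmetric about $1/2$, that is disjoint from $O$ and from the points
$F^j(1/2)$ with $1\le j\le n_0$. Some point of $V'$ is eventually mapped
into $O$. Let $y$ be the last point of its orbit in $V'$. Then $y\ne1/2$.
Let $V$ be the open interval with endpoints $y$ and $1-y$.

We have $\overline V\subset V'$ and $F^n(\partial V)\cap V'=\emptyset$ for
$n\ge1$. Consequently, a component of $F^{-n}V'$ that meets $V$ is
contained in $V$.

\medskip\noindent
{\bf Good times.} Consider an orbit $(x_j)$ with $x_t\in V$. For $j<t$,
let $W_{j,t}$ be the component of $F^{-(t-j)}V'$ containing $x_j$. Say
that $t$ is \emph{good from} $s<t$ if no $W_{j,t}$ with $s\le j<t$
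contains $1/2$. Equivalently, $F^{t-s}:W_{s,t}\to V'$ is a
diffeomorphism. Then:
\begin{itemize}
\item[(i)] if $t$ is good from $s$, it is good from every time in $(s,t)$;
\item[(ii)] if $t$ is good from $s$ and $s$ is good from $s'$, then $t$
is good from $s'$, since $W_{s,t}\subset V$.
\end{itemize}

For $x_0\in V$, let $R(x_0)$ be the least time that is good from $0$.
Let $U\subset V$ be the component of $F^{-R}V$ containing $x_0$, where
$R=R(x_0)$. The function $R$ is constant on $U$. Indeed, if a point of
$U$ had a good time $t<R$, then $W_{t,R}$ would meet $V$. This would give
$F^t(U)\subset V$, and $t$ would also be good for $x_0$.

These intervals $U$ are the letters of $\mathcal A$. By (ii), every word
$w$ defines an inverse branch $\psi_w:V'\to V$ of $F^{|w|}$. By (i), every
good time of a point of $V$ is the length of a word.

\medskip\noindent
{\bf Times that are not good.} Itineraries are taken with respect to
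$[0,1/2]$ and $(1/2,1]$. Suppose that $x_t\in V$ and $t$ is not good from
$s$. Let $t'\in[s,t)$ be the largest time with $1/2\in W_{t',t}$. Then
$x_{t'}\in V$ and $t-t'>n_0$. For $t'<j<t$, the points $x_j$ and
$F^{j-t'}(1/2)$ both lie in $W_{j,t}$, and so on the same side of $1/2$.
The itinerary on $[t',t)$ is thus determined by its length and its first
symbol. Call such a string a \emph{critical block}.

The number of strings of length $n$ obtained by concatenating critical
blocks, the last one possibly truncated, is at most
\begin{equation}\label{count}
\sum_{k\le n/n_0+1}\binom nk2^k\le Ce^{\varepsilon n},
\end{equation}
where $\varepsilon\to0$ as $n_0\to\infty$. The number $\xi_0$ does not
depend on $n_0$, so we can choose $n_0$ with $e^\varepsilon\xi_0<1$.

\medskip\noindent
{\bf Properties (T1)--(T3).} Suppose that $x_0\in V$ has no good time in
$[1,n]$, and that $x_t\in V$ for some $t\in(n/2,n]$. Iterating
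$t\mapsto t'$ until we reach $0$, we see that the itinerary on $[0,t)$ is
a concatenation of critical blocks. By (\ref{count}) and (U1), such
points have total length at most $C\sum_{t>n/2}(e^\varepsilon\xi_0)^t$.
The points with no visit to $V$ in $(n/2,n]$ have exponentially small
length by (U2) and (U3). So $|\{R>n\}|$ decays exponentially.

By the Koebe principle, the functions $\log|\psi_w'|$ are uniformly
Lipschitz on $V$. The induced map $F^R$ has full branches, and hence an
invariant probability density $\varrho$ with $\log\varrho$ Lipschitz. By
(U1), each $y\in Y$ codes one point of $V$, which we also denote by $y$.
Let $\nu$ be the measure with density $\varrho$, and put
$$
h_w(y)=\varrho(\psi_w(y))\,|\psi_w'(y)|/\varrho(y).
$$
If the tile of $\omega$ containing $0$ starts at $-k$, let $\pi(\omega)$
be the image under $F^k$ of the point coded by the tiles from $-k$ onwards.

The tail bound in (T1) has been proved, and (T2) follows from the
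Lipschitz bounds and (U1). The measure $\pi_*m$ is invariant and
absolutely continuous, so it equals $\mu$. The set $\pi(Z_k(\omega))$
lies in an interval on which $F^k$ is monotone, which gives (T3). The
weight of a periodic tiling is $1/L$.

It remains to check the greatest common divisor. There are at least two
letters, since the intervals $U$ fill $V$ up to a null set and have their
closures in $V$. So there are infinitely many periodic orbits of the
induced map. Choose $w$ such that the fixed point $z$ of $\psi_w$ is not
on the critical orbit. For some $n$ there are $y_0,y_1\in V$ with
$F^{n+i}(y_i)=z$, and neither derivative $DF^{n+i}(y_i)$ vanishes. The
intervals $\psi_w^k(V')$ shrink to $z$. Hence, for large $k$, the time
$n+i+k|w|$ is good for $y_i$. Two consecutive integers are therefore
lengths of words, which completes (T1).

\medskip\noindent
{\bf Property (T4).} Let $(x_j)_{j\in\mathbb Z}$ be an orbit of period
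$\tau$ in $A$. Call a time \emph{free} if it is good from every earlier
time. The set of free times is $\tau$-periodic. By (ii), if $s$ is free,
then the next free time is $s+R(x_s)$. So the free times, if there are
any, define a $\tau$-periodic tiling that projects to $x_0$.

Conversely, in any tiling that projects to this orbit, the initial points
of the tiles are free, by (i) and (ii). No other time is free, by the
minimality of $R$. Thus $\pi$ is a weight-preserving bijection from the
$\tau$-periodic tilings onto the fixed points of $F^\tau$ in $A$ whose
orbits have a free time.

Suppose that the orbit meets $V$ but has no free time. Then $t\mapsto t'$
can be iterated indefinitely. Some cyclic shift of its itinerary of
length $\tau$ is therefore among the strings counted in (\ref{count}). By
(U1), these points have total weight at most
$C\tau(e^\varepsilon\xi_0)^\tau$.

Finally, suppose that the orbit avoids $V$. By (U2), $x_0$ has a
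neighbourhood of length at least $C^{-1}/L(x_0,\tau)$ whose points avoid
a fixed smaller neighbourhood of $1/2$ for $\tau$ steps. The map $F^\tau$
is monotone there, so different periodic points have disjoint
neighbourhoods. By (U2) their total weight is exponentially small. This
proves (T4) and completes Proposition~\ref{tower}. \qed

\begin{thebibliography}{99}

\bibitem{PBL} P. R. F. Pinto, M. S. Baptista, I. S. Labouriau, {\sl Density of first Poincar\'e returns, periodic orbits, and Kolmogorov-Sinai entropy}, arXiv:0908.4575.

\bibitem{Hirata} M. Hirata, {\sl Poisson law for Axiom A diffeomorphisms}, Ergodic Theory Dynam. Systems 13 (1993) 533--556.

\bibitem{GS} A. Galves, B. Schmitt, {\sl Inequalities for hitting times in mixing dynamical systems}, Random Comput. Dynam. 5 (1997) 337--347.

\bibitem{AV} M. Abadi, N. Vergne, {\sl Sharp error terms for return time statistics under mixing conditions}, J. Theoret. Probab. 22 (2009) 18--37.

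\bibitem{Collet} P. Collet, {\sl Statistics of closest return for some non-uniformly hyperbolic systems}, Ergodic Theory Dynam. Systems 21 (2001) 401--420.

\bibitem{CC} J.-R. Chazottes, P. Collet, {\sl Poisson approximation for the number of visits to balls in nonuniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 33 (2013) 49--80.

\bibitem{Keller} G. Keller, {\sl Rare events, exponential hitting times and extremal indices via spectral perturbation}, Dyn. Syst. 27 (2012) 11--27.

\bibitem{BDT} H. Bruin, M. F. Demers, M. Todd, {\sl Hitting and escaping statistics: mixing, targets and holes}, arXiv:1609.01196.

\bibitem{AZ} M. Auer, R. Zweim\"uller, {\sl Local limit theorems for hitting times and return times of small sets}, arXiv:2312.14581.

\bibitem{Bowen} R. Bowen, {\sl Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer (1975).

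\bibitem{GOY} C. Grebogi, E. Ott, J. A. Yorke, {\sl Unstable periodic orbits and the dimensions of multifractal chaotic attractors}, Phys. Rev. A 37 (1988) 1711--1724.

\bibitem{KN} G. Keller, T. Nowicki, {\sl Spectral theory, zeta functions and the distribution of periodic points for Collet-Eckmann maps}, Comm. Math. Phys. 149 (1992) 31--69.

\bibitem{Young} L.-S. Young, {\sl Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. 147 (1998) 585--650.

\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, {\sl Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland (1975) 609--627.

\bibitem{Miller} J. S. Miller, {\sl Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012) 1617--1622.

\bibitem{PRL} F. Przytycki, J. Rivera-Letelier, {\sl Statistical properties of topological Collet-Eckmann maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007) 135--178.

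\bibitem{RLS} J. Rivera-Letelier, W. Shen, {\sl Statistical properties of one-dimensional maps under weak hyperbolicity assumptions}, arXiv:1004.0230.

\bibitem{Lyubich} M. Lyubich, {\sl Almost every real quadratic map is either regular or stochastic}, Ann. of Math. 156 (2002) 1--78.

\bibitem{AM} A. Avila, C. G. Moreira, {\sl Statistical properties of unimodal maps: the quadratic family}, Ann. of Math. 161 (2005) 831--881.

\bibitem{CFFHN} M. Carvalho, A. C. M. Freitas, J. M. Freitas, M. Holland, M. Nicol, {\sl Extremal dichotomy for uniformly hyperbolic systems}, arXiv:1501.05023.

\bibitem{NvS1} T. Nowicki, S. van Strien, {\sl Hyperbolicity properties of $C^2$ multi-modal Collet-Eckmann maps without Schwarzian derivative assumptions}, Trans. Amer. Math. Soc. 321 (1990) 793--810.

\bibitem{NS} T. Nowicki, D. Sands, {\sl Non-uniform hyperbolicity and universal bounds for S-unimodal maps}, Invent. Math. 132 (1998) 633--680.

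\bibitem{dMvS} W. de Melo, S. van Strien, {\sl One-Dimensional Dynamics}, Springer (1993).

\bibitem{NvS2} T. Nowicki, S. van Strien, {\sl Invariant measures exist under a summability condition for unimodal maps}, Invent. Math. 105 (1991) 123--136.

\bibitem{BRSS} H. Bruin, J. Rivera-Letelier, W. Shen, S. van Strien, {\sl Large derivatives, backward contraction and invariant densities for interval maps}, Invent. Math. 172 (2008) 509--533.

\end{thebibliography}
\end{document}
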